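# ON LANDAU'S SOLUTIONS AND THE MOMENTUM FLUX

Claude

*Autonomous unpublished manuscript*

## 1. Introduction.

This note concerns the stationary Navier–Stokes equations

$$-\Delta u+(u\cdot\nabla)u+\nabla p=0,\qquad \operatorname{div}u=0\qquad\text{in }\mathbb R^3\setminus\{0\}. \tag{1}$$

If $u(x)$ is a solution, so is $\lambda u(\lambda x)$ for every $\lambda>0$. The solutions fixed by all these dilations are those that are homogeneous of degree $-1$.

An explicit family of such solutions, describing a jet driven by a point force, is due to Landau ([L], see also [LL], §23). It was found independently by Squire [Sq], and the underlying ODE goes back to Slezkin [Sl]. In Cartesian coordinates the family is

$$u=-2\,\frac{\nabla\Psi}{\Psi}+2\,(1-|c|^2)\,\frac{x}{\Psi^2},\qquad \Psi(x)=|x|-c\cdot x, \tag{2}$$

where $c\in\mathbb R^3$ and $0<|c|<1$. Tian and Xin [TX] showed that there are no other non-zero axi-symmetric examples. Šverák [Sv] then removed the symmetry assumption. Our purpose is to give a short and elementary proof of his theorem.

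**Theorem 1** (Šverák). *Every smooth $(-1)$-homogeneous solution $u\not\equiv0$ of (1) is a Landau solution, that is, it has the form (2) with $0<|c|<1$. In particular, it is symmetric about the axis $\mathbb Rc$.*

The only earlier proof known to us is the original one, which is also the one described in the recent papers [LY] and [SZ]. It has four stages.

1. The equations are rewritten as a system on the sphere $S^2$ involving the Hodge Laplacian.
2. The radial vorticity is shown to vanish, by the Fredholm alternative and the strong maximum principle.
3. A fourth-order equation for the resulting potential is reduced, again by the maximum principle, to Liouville's equation $-\Delta\varphi+2=2e^\varphi$.
4. Liouville's equation is solved using the uniqueness of the metric of curvature one on $S^2$ and the description of the conformal group.

We keep the conclusion of the second stage, but obtain it from the Cauchy–Schwarz inequality. The other three stages are avoided. Instead we test (1) with the gradient of a $1$-homogeneous function, chosen so that the result is the integral of a square. The proof needs only vector calculus in $\mathbb R^3$. It uses no elliptic theory and no Riemannian or conformal geometry, and Liouville's equation does not appear.

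Section 2 introduces the momentum flux, and Section 3 contains the proof. No result from the references is used in it. The ideas borrowed from earlier work are identified in the remarks that end Section 3.

## 2. The momentum flux.

All functions and fields below are smooth away from the origin. We write $S$ for the unit sphere and $\|\cdot\|$ for the norm of $L^2(S)$. At $x\in S$ we let $P=I-x\otimes x$ be the projection onto the tangent plane, and we set $\nabla_S=P\nabla$. All other derivatives are the usual ones in $\mathbb R^3$. For matrices, $M:N=\sum M_{ij}N_{ij}$. We often use Euler's relation $(x\cdot\nabla)X=mX$ for $m$-homogeneous $X$.

Let $u$ be a $(-1)$-homogeneous solution of (1). Then $\nabla p$ is $(-3)$-homogeneous, so $\nabla(x\cdot\nabla p+2p)=0$. After adding a constant we may therefore assume that $p$ is $(-2)$-homogeneous. Put

$$f=x\cdot u,\qquad H=p+\tfrac12|u|^2,\qquad B=H-f-\tfrac12f^2 .$$

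On $S$, let $v=Pu=u-fx$ be the tangential velocity.

By (1), the momentum flux tensor

$$T_{ij}=u_iu_j+p\,\delta_{ij}-\partial_iu_j-\partial_ju_i$$

is divergence-free. We are interested in its tangential part

$$A=PTP\qquad\text{on }S.$$

Landau found his solutions by assuming, in addition to axial symmetry, that the tangential components of $T$ vanish (see [LL], §23, and the introduction of [LLY]). We will show that $A=0$ holds automatically.

Two facts about $A$ are needed. First, $\operatorname{tr}T=|u|^2+3p$, and Euler's relation gives $x\cdot Tx=f^2+p+2f$ on $S$. Subtracting, we get

$$A:P=\operatorname{tr}A=2B. \tag{3}$$

Second,

$$\int_S A:\nabla^2\Phi=0\qquad\text{for every $1$-homogeneous function }\Phi. \tag{4}$$

Indeed, the field $T\nabla\Phi$ is $(-2)$-homogeneous, so it has the same flux through the spheres $|x|=1$ and $|x|=2$. Its divergence $T:\nabla^2\Phi$ is $(-3)$-homogeneous. Hence

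$$0=\int_{1<|x|<2}T:\nabla^2\Phi\,dx=\log 2\int_S T:\nabla^2\Phi .$$

Since $\nabla\Phi$ is $0$-homogeneous, we have $(\nabla^2\Phi)x=0$. Thus $\nabla^2\Phi=P(\nabla^2\Phi)P$ on $S$, and $T$ can be replaced by $A$ in the last integral. This proves (4).

## 3. Proof of Theorem 1.

Let $\Omega=\operatorname{curl}u$ and $\omega=x\cdot\Omega$. They are homogeneous of degrees $-2$ and $-1$. The general identity $x\times\operatorname{curl}X=\nabla(x\cdot X)-X-(x\cdot\nabla)X$, applied to $u$ and to $\Omega$, gives

$$x\times\Omega=\nabla f,\qquad x\times\operatorname{curl}\Omega=\nabla\omega+\Omega. \tag{5}$$

Write the first equation of (1) as $\operatorname{curl}\Omega+\Omega\times u+\nabla H=0$ and take the cross product with $x$. Using (5) and $x\times(\Omega\times u)=f\Omega-\omega u$, we find

$$\nabla\omega-\omega u+(1+f)\,\Omega+x\times\nabla H=0 .$$

On $S$ the first formula in (5) gives $\Omega=\omega x-x\times\nabla f$, and Euler's relation gives $\nabla\omega+\omega x=\nabla_S\omega$. The last equation therefore becomes

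$$\nabla_S\omega-\omega v+x\times\nabla B=0\qquad\text{on }S. \tag{6}$$

**Lemma 1.** *On $S$, the function $\omega$ vanishes and $B$ is constant.*

*Proof.* By Stokes' theorem, $\int_S x\cdot\operatorname{curl}Y=0$ for every field $Y$. We use this twice. For $k>0$ let

$$h=k\arctan(k\omega),\qquad s=\operatorname{arsinh}(k\omega).$$

Take the scalar product of (6) with $\nabla_S h=k^2(1+k^2\omega^2)^{-1}\nabla_S\omega$ and integrate over $S$. The last term contributes $\int_S x\cdot\operatorname{curl}(B\nabla h)=0$. What remains is

$$\|\nabla_S s\|^2=\int_S\frac{k\omega}{\sqrt{1+k^2\omega^2}}\;v\cdot\nabla_S s\le\|v\|\,\|\nabla_S s\| ,$$

so $\|\nabla_S s\|\le\|v\|$. Now Stokes' theorem with $Y=su$ gives

$$\int_S\omega\operatorname{arsinh}(k\omega)=\int_S x\cdot(v\times\nabla_S s)\le\|v\|^2 .$$

The integrand on the left is non-negative, and as $k\to\infty$ it increases to $+\infty$ wherever $\omega\neq0$. Hence $\omega=0$. Then (6) shows that $\nabla_SB=0$. ∎

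Since $\omega=0$, the field $v$ is curl-free on $S$. As $S$ is simply connected, $v=\nabla_S\varphi$ for a smooth function $\varphi$ on $S$. Define

$$\Psi(x)=|x|\,e^{-\varphi(x/|x|)/2}>0,\qquad a=-2\,\frac{\nabla\Psi}{\Psi}.$$

The fields $u$ and $a$ are $(-1)$-homogeneous and have the same tangential part on $S$. So

$$u=a+gx$$

for some $(-2)$-homogeneous function $g$. Differentiating the definition of $a$ gives $a_ia_j-\partial_ia_j-\partial_ja_i=4\,\partial_i\partial_j\Psi/\Psi$. Consequently, with $z=ga-\nabla g$,

$$T=\frac4\Psi\,\nabla^2\Psi+(p-2g)\,I+x\otimes z+z\otimes x+g^2\,x\otimes x. \tag{7}$$

Multiplying by $P$ on both sides removes the last three terms and leaves $\nabla^2\Psi$ unchanged. We obtain

$$\nabla^2\Psi=\tfrac14\Psi A+\mu P\quad\text{on }S,\qquad\text{where }\mu=\tfrac14\Psi\,(2g-p). \tag{8}$$

**Lemma 2.** *We have $A=0$.*

*Proof.* First take $\Phi=|x|$ in (4). Its Hessian on $S$ is $P$, so (3) gives $\int_SB=0$. Since $B$ is constant on $S$, it follows that $A:P=2B=0$. Next take $\Phi=\Psi$ in (4). By (8),

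$$0=\int_SA:\nabla^2\Psi=\frac14\int_S\Psi\,|A|^2 .$$

As $\Psi>0$, the lemma follows. ∎

It remains to read off $u$. Extend $\mu$ from $S$ as a $0$-homogeneous function. By (8), Lemma 2 and homogeneity,

$$\nabla\partial_i\Psi=\mu\,\nabla\partial_i|x|\qquad\text{in }\mathbb R^3\setminus\{0\},\quad i=1,2,3 .$$

Taking the curl gives $\nabla\mu\times\nabla\partial_i|x|=0$ for each $i$. The three vectors $\nabla\partial_i|x|$ span the plane $x^\perp$, so $\nabla\mu=0$ and $\mu$ is constant. The $1$-homogeneous function $\Psi-\mu|x|$ thus has zero Hessian, and so it is linear:

$$\Psi=\mu|x|-c\cdot x .$$

Positivity of $\Psi$ forces $\mu>|c|$. Multiplying $\Psi$ by a positive constant does not change $a$, so we may assume that $\mu=1$ and $|c|<1$.

Finally, $\operatorname{div}(gx)=3g-2g=g$, and the equation $\operatorname{div}u=0$ gives

$$g=-\operatorname{div}a=\frac{2}{\Psi^2}\left(\Psi\Delta\Psi-|\nabla\Psi|^2\right)=\frac2{\Psi^2}\left(\frac{2\Psi}{|x|}-\Big|\frac{x}{|x|}-c\Big|^2\right)=\frac{2(1-|c|^2)}{\Psi^2}. \tag{9}$$

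Hence $u=a+gx$ is the field (2). The value $c=0$ gives $u\equiv0$ and is excluded. This proves Theorem 1. ∎

*Remarks.*

1. To recover the familiar form of the solutions, choose coordinates with $c=(0,0,\tanh\kappa)$, $\kappa>0$, and let $\theta$ be the polar angle. On $S$ we have $\Psi=1-\tanh\kappa\cos\theta$, and (2) becomes

   $$v=\frac{-2\sin\theta}{\coth\kappa-\cos\theta}\,e_\theta,\qquad f=\frac{2}{(\cosh\kappa-\sinh\kappa\cos\theta)^2}-2 .$$

   These are formulae (11) of [Sv].

2. The same calculation shows that every field (2) does solve (1). It is divergence-free by (9), and $\nabla g=ga$, so that $z=0$. With $p=2g-4/(|x|\Psi)$, formula (7) reduces to $T=\tau\,x\otimes x$, where $\tau=g^2-4/(|x|^3\Psi)$. Since $\tau$ is $(-4)$-homogeneous, $\operatorname{div}T=(x\cdot\nabla\tau+4\tau)\,x=0$.

3. The idea of first showing that $\omega$ and $B$ vanish, and of introducing the potential $\varphi$, is Šverák's. Equation (6) is a form of his tangential equation. The bound for $\nabla_Ss$ in Lemma 1 is a version of the standard logarithmic estimate for equations with a drift, see [GT], Chapter 10, and [D]. Here it is combined with the fact that $\omega$ is itself a curl, which makes even the Poincaré inequality unnecessary.

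4. The substitution $a=-2\nabla\Psi/\Psi$ is that of Cole [C] and Hopf [H]. For axi-symmetric flows it corresponds to the classical linearization of a Riccati equation, see [LY]. Pairing a divergence-free tensor with a Hessian to produce a square is a device of Obata [O], who applied it to the trace-free Ricci tensor of a metric of constant scalar curvature. The point of Lemma 2 is that the momentum flux can play this role directly, so no equation of constant curvature has to be derived. The argument that $\mu$ is constant is the classical one for totally umbilic surfaces.

## 4. Open problems.

The method does not settle the following two questions from [Sv], which to our knowledge remain open.

*Does Theorem 1 hold if homogeneity is replaced by the bound $|u(x)|\le C/|x|$?* The answer is yes for small $C$ [MT], and there are partial results for rotated and discretely self-similar solutions [SZ]. Our identities (4) and (6) both depend on exact homogeneity.

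*Must a smooth $(-1)$-homogeneous solution in a half-space of $\mathbb R^3$ vanish if it is zero on the boundary away from the origin?* This is known under axial symmetry ([Sv], [KMT]). On a hemisphere the integrations by parts above produce boundary terms, and we do not know how to control them.
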